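# Squeezed Fermions from Finite Sources with Gradual Freeze-out

Claude

*Autonomous unpublished manuscript*

**Abstract.** Back-to-back correlations of fermion–anti-fermion pairs are derived for a finite, inhomogeneous and expanding medium, to all orders in the mean field and without the sudden or local-cell approximations. For a given mean field, temperature and flow affect the correlation only through the single-particle spectra, up to a small error for which we give the optimal bound. An exact sum rule shows that the finite-time suppression factor in current use is incompatible with unitary mean-field evolution. For a kink in the time dependence of the mass we obtain the exact high-momentum correlation, in which that factor appears inverted. For a smooth freeze-out there is a sharp threshold. The correlation vanishes at high momentum if the mean field is analytic farther than $1/(2T_{\rm eff})$ from the real time axis, where $T_{\rm eff}$ is the inverse slope of the spectra. For a faster, space-like freeze-out it is generically unbounded.

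## I. Introduction

Hadrons inside the fireball of a high energy heavy ion collision need not have their vacuum masses. When the fireball decays, the in-medium vacuum turns into a squeezed state of the observed particles, which shows up as a back-to-back correlation (BBC) of particle–anti-particle pairs [1]. Panda, Csörgő, Hama, Krein and Padula derived the fermionic effect (fBBC) for an infinite, static medium that freezes out suddenly [2]. They found that it grows without limit with the momentum. To describe an emission time $\Delta t$, they multiplied the correlation by

$$|\tilde F|^2=\frac{1}{1+(2\omega_{\bf k}\Delta t)^2}\tag{1}$$

and left the single-particle spectra unchanged.

Finite, expanding sources have since been treated by adding up independent fluid cells, each undergoing a sudden transition, for bosons [3] and recently for fermions [4]. In Ref. [4] a mass shift is fitted to proton spectra computed in the sudden approximation, and the fBBC is then predicted with Eq. (1) or a Lévy-type analogue. A continuous change of the mass was studied by I. V. Andreev, who used the exact solution for a homogeneous $\tanh$ profile [5]. Knoll estimated the resulting suppression for bosons and concluded that the effect is unlikely to be seen [6]. A search by PHENIX found no significant $p\bar p$ signal [7]. To our knowledge, there is no result with a controlled error for a source that is at once finite, expanding and gradually decaying.

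In this Letter we obtain such results. We separate the thermal motion from the pair amplitude of the vacuum, Eq. (12), and tie that amplitude to the spectra by a sum rule, Eq. (14). We bound it to all orders in the mean field, Eq. (17). We then determine when the unlimited growth found in Ref. [2] survives, Eqs. (20) and (22), and find its exact form for sudden and exponential freeze-out, Eq. (27).

We use the standard description of pair creation by the one-particle scattering operator [8]. The idea of complex translations is borrowed from decay estimates and from exponential adiabatic theorems [9]. Section II defines the model, Section III contains the derivations and a numerical illustration, and Section IV concludes.

## II. Basic assumptions

As in Ref. [2], the baryons are quasi-particles in a mean field, their state obeys Wick's theorem, and final-state interactions are left out. We do not assume homogeneity, global equilibrium or a short emission time. The Hamiltonian is

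$$H(t)=\int d^3x\,\psi^\dagger\,[h_0+W(x)]\,\psi ,\qquad h_0=-i\boldsymbol\alpha\cdot\nabla+\gamma^0M,\qquad W=\Sigma^0-\gamma^0\Delta M .\tag{2}$$

The mass shift $\Delta M=M-M_*$ and the vector self-energy $\Sigma^0$ depend on $x=(t,{\bf x})$. The source is finite in the sense that

$$w_r[W]=\int dt\,\|W(t,\cdot)\|_{L^r}\tag{3}$$

is finite for $r=1$ and $r=\infty$, and hence for $r=2$. The size of a matrix is its operator norm. The in-medium vacuum is thus prepared by switching $W$ on, as slowly as one wishes.

The plane waves of $h_0$ with energies $\pm\omega_{\bf k}=\pm\sqrt{M^2+{\bf k}^2}$ are

$$e=(2\pi)^{-3/2}u_{\lambda,{\bf k}}\,e^{i{\bf k}\cdot{\bf x}},\qquad \tilde e=(2\pi)^{-3/2}v_{\lambda,{\bf k}}\,e^{-i{\bf k}\cdot{\bf x}},$$

with $u^\dagger u=v^\dagger v=1$. The projectors on positive and negative energy are $\Lambda_\pm$. The operators $a$ and $\tilde a$ annihilate the observed baryons and anti-baryons. In terms of the final one-body density matrix $\Gamma$, the spectra and the squeezed amplitude are

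$$\begin{aligned}
N({\bf k})&=\sum_\lambda\langle a^\dagger a\rangle=\sum_\lambda\langle e|\Gamma|e\rangle,\qquad
\tilde N({\bf k})=\sum_\lambda\langle \tilde a^\dagger \tilde a\rangle=\sum_\lambda\langle\tilde e|1-\Gamma|\tilde e\rangle,\\
G_s({\bf k}_1,{\bf k}_2)&=\langle\tilde a_{\lambda_2,{\bf k}_2}a_{\lambda_1,{\bf k}_1}\rangle=\langle e_1|\Gamma|\tilde e_2\rangle .
\end{aligned}\tag{4}$$

Wick's theorem gives the particle–anti-particle correlation function

$$C_2({\bf k}_1,{\bf k}_2)=1+\frac{|G_s({\bf k}_1,{\bf k}_2)|^2}{N({\bf k}_1)\tilde N({\bf k}_2)} .\tag{5}$$

Here and below, $|G|^2$ is summed over the four spin components. In a homogeneous medium only equal helicities are correlated, so our $C_2-1$ is half that of Ref. [2]; see also Ref. [5].

Let $U(t,s)$ solve $i\partial_tU=W_I(t)U$ with $U(s,s)=1$, where $W_I=e^{ih_0t}We^{-ih_0t}$. The scattering operator $S=U(\infty,-\infty)$ replaces the Bogoliubov–Valatin matrix of Ref. [2]. The Dirac sea evolves into the projector $\Pi=S\Lambda_-S^{-1}$. Quasi-baryons occupy states outside this sea, and quasi-anti-baryons are holes in it:

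$$\Gamma=\Pi+\nu-\tilde\nu,\qquad 0\le\nu\le\bar n\,(1-\Pi),\qquad 0\le\tilde\nu\le\bar n\,\Pi .\tag{6}$$

The number $\bar n<1$ is the largest occupation. The operators $\nu$ and $\tilde\nu$ have finite traces and finite momentum spectra, and are otherwise arbitrary.

Equation (6) includes local equilibrium with any $T(x)$, chemical potential $\mu_*(x)$ and flow $u^\mu(x)$. To construct such a state at any chosen time, add Gaussian wave packets incoherently with the local Fermi–Dirac weight $f({\bf x},{\bf p})$. The packets resolve the identity, so the sum is at most $\max f$. Projection on the states outside the sea and unitary evolution preserve this bound, and the holes are treated alike. Since $p\cdot u\ge M_*$,

$$\epsilon^2\equiv\frac{\bar n}{1-\bar n}\le\max_x\,e^{-(M_*-|\mu_*|)/T}.\tag{7}$$

We shall need the vacuum and thermal parts of the observables,

$$\begin{aligned}
G_0&=\langle e_1|\Pi|\tilde e_2\rangle,\qquad N_0=\sum_\lambda\langle e|\Pi|e\rangle,\qquad \tilde N_0=\sum_\lambda\langle\tilde e|1-\Pi|\tilde e\rangle,\\
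N_T&=\sum_\lambda\langle e|\nu|e\rangle,\qquad \tilde N_T=\sum_\lambda\langle\tilde e|\tilde\nu|\tilde e\rangle .
\end{aligned}\tag{8}$$

The first three depend only on $W$. In the model of Ref. [2], with $c_{\bf k}$ and $s_{\bf k}$ the cosine and sine of the squeezing angle, $G_0\propto c_{\bf k}s_{\bf k}$ and $N_0\propto s_{\bf k}^2$.

## III. Spectra and correlations for finite, expanding sources

**Temperature and flow.** From Eq. (6), $N=N_T+N_0-\sum_\lambda\langle e|\tilde\nu|e\rangle$, and the last sum lies between $0$ and $\bar nN_0$. Therefore

$$N_T+(1-\bar n)N_0\le N\le N_T+N_0,\tag{9}$$

and likewise for $\tilde N$. Next, $G_s-G_0=\langle e_1|\nu|\tilde e_2\rangle-\langle e_1|\tilde\nu|\tilde e_2\rangle$. The Schwarz inequality for the positive operators $\nu$ and $\tilde\nu$ gives

$$|G_s-G_0|\le\sqrt{\bar n}\left(\sqrt{N_T\tilde N_0}+\sqrt{N_0\tilde N_T}\right),\tag{10}$$

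with baryon spectra taken at ${\bf k}_1$ and anti-baryon spectra at ${\bf k}_2$. A second use of the Schwarz inequality gives

$$(1-\bar n)\left(\sqrt{N_T\tilde N_0}+\sqrt{N_0\tilde N_T}\right)^2\le\big[N_T+(1-\bar n)N_0\big]\big[(1-\bar n)\tilde N_0+\tilde N_T\big]\le N\tilde N .\tag{11}$$

Hence, for all momenta,

$$\boxed{\;\left|\sqrt{C_2({\bf k}_1,{\bf k}_2)-1}-\frac{|G_0({\bf k}_1,{\bf k}_2)|}{\sqrt{N({\bf k}_1)\tilde N({\bf k}_2)}}\right|\le\epsilon\;}\tag{12}$$

Up to $\epsilon$, the fBBC is fixed by the mean field and the measured spectra. No further information on temperature or flow is needed.

The same derivation applies to each pair of spin components separately, and in that form the constant is optimal. For one pair of modes with occupations $n=\tilde n=\bar n<1/2$, the left side equals $2n|cs|/[c^2n+s^2(1-n)]$. This is $\epsilon$ at $s^2=n$.

**The sum rule.** Since $\Pi$ is an orthogonal projector,

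$$N_0({\bf k}_1)=\sum_\lambda\|\Pi e_1\|^2=\int d^3k_2\,|G_0|^2+\sum_\lambda\|\Lambda_+\Pi e_1\|^2 .$$

The identity $\Lambda_+\Pi=\Lambda_+(\Pi-\Lambda_-)\Pi$ bounds the last sum by $\|\Pi-\Lambda_-\|^2N_0$.

To estimate this norm, suppose that $m=M-\sup|W|>0$. As in Kato's adiabatic theory [10], introduce the projector $\Lambda(t)$ on the negative energies of $h=h_0+W(t)$. The spectrum of $h$ avoids $(-m,m)$, so

$$\dot\Lambda=\int_{-\infty}^\infty\frac{dz}{2\pi}\,\frac1{h-iz}\,\dot W\,\frac1{h-iz},\qquad \|\dot\Lambda\|\le\frac{\|\dot W\|}{2m}.$$

The operator $U(\infty,t)e^{ih_0t}\Lambda(t)e^{-ih_0t}U(t,\infty)$ runs from $\Pi$ at $t=-\infty$ to $\Lambda_-$ at $t=\infty$. Because $[h,\Lambda]=0$, its derivative has norm $\|\dot\Lambda\|$. Thus

$$\|\Pi-\Lambda_-\|\le\eta\equiv\frac1{2m}\int dt\,\|\dot W(t)\| ,\tag{13}$$

where a jump of $W$ contributes its norm to the integral. We obtain

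$$\boxed{\;(1-\eta^2)\,N_0({\bf k}_1)\le\int d^3k_2\,|G_0({\bf k}_1,{\bf k}_2)|^2\le N_0({\bf k}_1)\;}\tag{14}$$

For a field of fixed shape that rises and falls once, $\eta$ does not depend on the duration of freeze-out.

The usual prescription multiplies $|G_0|^2$ by $|\tilde F|^2$ and keeps $N_0$ at its sudden value. For a source at rest, Parseval's identity then makes the integral in Eq. (14) at most $|\tilde F|^2N_0$. No mean-field history can do this when $|\tilde F|^2<1-\eta^2$. Averaging over events does not help, since Eq. (14) holds in each event. The derivations of Eqs. (12) and (14) did not use the locality of $W$, so they also apply to bounded momentum-dependent mass shifts such as that of Ref. [4].

**The vacuum amplitude.** Let $P=k_1+k_2$ be the four-momentum of the pair. To first order in $W$, the amplitude $G_0$ is

$$G^{(1)}=\frac{-i}{(2\pi)^3}\int d^4x\,e^{iP\cdot x}\,u_1^\dagger W(x)\,v_2 .\tag{15}$$

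For the scalar term the spin sum is $\sum|u_1^\dagger\gamma^0v_2|^2=(k_1\cdot k_2-M^2)/(\omega_1\omega_2)\le2$.

To control the higher orders we allow $W$ to be non-Hermitian, keeping the definition $\Pi=S\Lambda_-S^{-1}$. Put

$$\kappa=\int dt\,\sup_{\bf x}\tfrac12|W-W^\dagger|,\qquad \rho=(2\pi)^{-3/2}w_2 .$$

Differentiating the norm of a solution shows that $\|U(t,s)\|\le e^\kappa$. For any plane wave, $\int dt\,\|W_Ie\|\le\rho$, and the same holds for $W_I^\dagger$. The integral equations for $U$ then show that $S^{\pm1}-1$ and their adjoints map a plane wave to a vector of norm at most $e^\kappa\rho$.

Write $B=\langle e_1|S|\tilde e_2\rangle$. Using $\Lambda_-e_1=0$ and $\Lambda_-\tilde e_2=\tilde e_2$, we have

$$\begin{aligned}
B&=G^{(1)}-\int_{t>s}dt\,ds\,\langle e_1|W_I(t)U(t,s)W_I(s)|\tilde e_2\rangle,\\
G_0&=B+\langle e_1|(S-1)\Lambda_-(S^{-1}-1)|\tilde e_2\rangle .
\end{aligned}\tag{16}$$

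For arbitrary unit spinors the two remainders are at most $e^\kappa\rho^2/2$ and $e^{2\kappa}\rho^2$. Passing to the spin-summed norm costs a factor $\sqrt2$.

Call a real four-vector $y$ *admissible* if $z\mapsto W(x+zy)$ continues analytically to $|{\rm Im}\,z|\le1$, as a function with values in the fields of finite $w_1+w_\infty$. For real $z$, replacing $W(x)$ by $W(x+zy)$ conjugates $S$ with a free translation, which commutes with $\Lambda_-$. It therefore multiplies $G^{(1)}$, $B$ and $G_0$ by $e^{-izP\cdot y}$.

The Dyson series of these amplitudes converge uniformly for bounded $w_1+w_\infty$. The amplitudes are thus analytic in $z$, and the relation persists at $z=i$. Each amplitude equals $e^{-P\cdot y}$ times the same amplitude for the field $W(x+iy)$. Applying Eq. (16) to that field gives

$$\boxed{\;|G^{(1)}|\le\frac{\sqrt2\,w_1}{(2\pi)^3}\,e^{-P\cdot y},\qquad |G_0-G^{(1)}|\le\frac{3\,e^{2\kappa}w_2^2}{\sqrt2\,(2\pi)^3}\,e^{-P\cdot y}\;}\tag{17}$$

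Here $w_1$, $w_2$ and $\kappa$ refer to $W(x+iy)$.

For the physical, Hermitian field, $N_0=\int d^3k_2\,|B|^2$. If $y$ is time-like and future-directed, then $k_2\cdot y\ge M\sqrt{y^2}$, and the same shift yields

$$N_0({\bf k}),\ \tilde N_0({\bf k})\le\frac{2\,e^{2\kappa}w_2^2}{(2\pi)^3}\,\exp\!\left[-2(\omega_{\bf k}y^0-{\bf k}\cdot{\bf y})-2M\sqrt{y^2}\right].\tag{18}$$

For $\tilde N_0$ one uses $S^{-1}$ in place of $S$. None of these bounds requires a weak field.

**The threshold for smooth freeze-out.** Let $\tau$ be the supremum of the $y^0$ for which $(y^0,{\bf 0})$ is admissible. It measures the shortest time scale of the mean field. We take $k=|{\bf k}|\to\infty$ in a fixed direction and assume that the outgoing quasi-particles have exponential spectra,

$$N_T({\bf k}),\ \tilde N_T(-{\bf k})=\exp[-k/T_{\rm eff}+o(k)].\tag{19}$$

The inverse slope $T_{\rm eff}$ includes the blue shift due to flow.

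Equations (9) and (10) imply

$$\sqrt{C_2-1}\le\frac{|G_0|}{\sqrt{N\tilde N}}+\sqrt{\frac{N_0}{N}}+\sqrt{\frac{\tilde N_0}{\tilde N}} .\tag{$*$}$$

By Eqs. (17) and (18), each of $|G_0({\bf k},-{\bf k})|$, $N_0$ and $\tilde N_0$ is at most $e^{-2\tau k+o(k)}$. Hence

$$\boxed{\;C_2({\bf k},-{\bf k})-1\le\exp\!\left[-\left(2\tau-\frac1{T_{\rm eff}}\right)k+o(k)\right]\quad\text{if}\quad\tau>\frac1{2T_{\rm eff}}\;}\tag{20}$$

This holds for any geometry, flow and mass shift. For $\tau=\infty$ the decay is faster than any exponential.

We now show that the threshold is sharp. Let $0<\tau<1/(2T_{\rm eff})$, and assume two properties of the source.

(a) The time scale $\tau$ survives the volume integral: $D(t)=\int d^3x\,\Delta M$ has no analytic continuation to a strip wider than $|{\rm Im}\,t|<\tau$.

(b) The freeze-out is space-like: for some $0\le\xi<1$ and $0<\delta<\tau/2$, every $y$ with $|{\bf y}|\le\delta$ and $|y^0|+\xi|{\bf y}|<\tau$ is admissible.

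For a profile depending on $t-t_f({\bf x})$, the number $\xi$ bounds the slope $|\nabla t_f|$ of the freeze-out surface. A Gaussian source with a $\tanh$ time profile satisfies both conditions with $\xi=0$.

At ${\bf k}_2=-{\bf k}_1$ we have $u_1^\dagger v_2=0$, so $\Sigma^0$ drops out of Eq. (15), and

$$|G^{(1)}({\bf k},-{\bf k})|=\frac{\sqrt2\,k}{(2\pi)^3\omega_{\bf k}}\left|\int dt\,e^{2i\omega_{\bf k}t}D(t)\right| .$$

There is a sequence $k_j\to\infty$ on which this equals $e^{-2\tau k_j+o(k_j)}$. Otherwise the Fourier integral of $D$ would converge in a wider strip, contrary to (a).

We must exclude a cancellation by the higher orders. Consider the fields $gW$ and the entire functions

$$\Phi_j(g)=e^{2\tau k_j}\,G_0({\bf k}_j,-{\bf k}_j;gW)/g ,$$

taking the spin component for which $G^{(1)}$ is largest. The functions $\phi_j=k_j^{-1}\ln|\Phi_j|$ are subharmonic, and $\phi_j(0)\to0$. Equation (17) holds for complex $g$. With the maximum principle, it gives $\phi_j\le\zeta_j$ on any fixed disc $|g|\le g_2$, for some constants $\zeta_j\to0$.

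Slit this disc along $[g_1,g_2]$, with $0<g_1<g_2$. Let $d\sigma$ be the harmonic measure of the slit disc seen from $g=0$. A subharmonic function is bounded by its harmonic average [11], so

$$0\le\int(\zeta_j-\phi_j)\,d\sigma\le\zeta_j-\phi_j(0)\to0 .$$

By Fatou's lemma, $\limsup_j\phi_j=0$ almost everywhere with respect to $\sigma$. This measure has a positive density on the open slit, because the conformal map onto the unit disc extends across each side of it with non-zero derivative. The numbers $g_1$ and $g_2$ are arbitrary, and negative $g$ is treated alike. For almost every real $g$ we thus have

$$\limsup_{k\to\infty}\frac1k\ln|G_0({\bf k},-{\bf k})|=-2\tau .\tag{21}$$

It remains to bound the spectra. In Eq. (18) choose ${\bf y}=-\delta\hat{\bf k}$ and let $y^0$ increase to $\tau-\xi\delta$. This vector is admissible by (b), and time-like because $\delta<\tau/2$. It gives

$$N_0({\bf k})\le\exp\{-2[\tau+(1-\xi)\delta]k+o(k)\}.$$

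The opposite ${\bf y}$ gives the same bound for $\tilde N_0(-{\bf k})$. Combining this with Eqs. (9), (12), (19) and (21), we find

$$\boxed{\;\min\left\{\frac2{T_{\rm eff}}-4\tau,\ 4(1-\xi)\delta\right\}\le\limsup_{k\to\infty}\frac{\ln[C_2({\bf k},-{\bf k})-1]}{k}\le\frac2{T_{\rm eff}}-4\tau\;}\tag{22}$$

The left side is positive. Below the threshold the fBBC is therefore unbounded for almost every overall strength $g$ of the mean field. If $1/(2T_{\rm eff})-\tau\le(1-\xi)\delta$, the two sides coincide and give the exact growth exponent.

**Sudden and exponential freeze-out.** The two cases considered in Ref. [2] have $\tau=0$, and for them we can find the exact limiting form. Take $\Sigma^0=0$ and an integer $p\ge1$. We assume the following.

- As a function of $t$ with values in $L^1\cap L^\infty$, $\Delta M$ is $p$ times continuously differentiable on each side of $t=0$, with one-sided limits there. These derivatives have finite $w_1+w_\infty$.
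- The first discontinuous derivative is $\partial_t^{p-1}\Delta M$, which jumps by $J({\bf x})\not\equiv0$ at $t=0$.
- The thermal spectra are $o(k^{-2p})$, as exponential spectra are.

We first show that a scalar field does not distort fast waves. For plane waves of either sign of the energy,

$$\sup_{t,s}\big\|[U(t,s)-1]\,e\big\|\to0\qquad(k\to\infty).\tag{23}$$

By Gronwall's inequality, the left side is at most $e^{w_\infty}\sup_{t,s}\|\int_s^tW_Ie\,dt'\|$. Consider the component of this integral with a fixed momentum transfer ${\bf q}$.

The part that keeps the sign of the energy contains $\Lambda_\pm({\bf k}+{\bf q})\gamma^0\Lambda_\pm({\bf k})$. It tends to zero because $\Lambda_\pm\to(1\pm\boldsymbol\alpha\cdot\hat{\bf k})/2$ and $\gamma^0$ anticommutes with $\boldsymbol\alpha$. The other part oscillates with frequency $\omega_{\bf k}+\omega_{{\bf k}+{\bf q}}$. It tends to zero by the Riemann–Lebesgue lemma, uniformly in $s$ and $t$. Both parts are bounded by a constant times $\int dt\,|\widehat{\Delta M}(t,{\bf q})|$, where the hat denotes the spatial Fourier transform. This bound is square integrable in ${\bf q}$ because $w_2<\infty$, so dominated convergence proves Eq. (23).

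The same statement holds for packets $\varphi({\bf x})e^{i{\bf k}\cdot{\bf x}}$ with a fixed $\varphi\in L^2$ and any unit spinor. If $\hat\varphi$ has compact support, this follows by superposition. The general case follows by density and the unitarity of $U$.

Now take the $n$-th Dyson term of $B$. At fixed time differences, the overall time enters only through $e^{iEt}$, with $E=\omega_1+\omega_2$, and through the $n$ factors of $\Delta M$. Integrate $p$ times by parts in this variable. A delta function arises only if all $p$ derivatives act on the same factor. Summing these contributions over $n$ gives

$$(-iE)^pB=i\,\langle e_1|U(\infty,0)\,\gamma^0J\,U(0,-\infty)|\tilde e_2\rangle+\mathcal R .\tag{24}$$

At order $n$, the remainder $\mathcal R$ contains at most $n^p$ Dyson integrals of fields with finite $w_1+w_\infty$. Each is bounded by ${\rm const}^n/n!$, uniformly in ${\bf k}_1$, both in the supremum norm and in the $L^2$ norm over ${\bf k}_2$. Each also tends to zero in both norms as $|{\bf k}_1|\to\infty$. For fields smooth in time, one more partial integration gives a factor $1/E$, and such fields are dense in the norm $w_1+w_\infty$. Hence $\mathcal R\to0$ in both norms.

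Put ${\bf k}_1={\bf k}$ and ${\bf k}_2={\bf K}-{\bf k}$. By Eq. (23) and its version for packets, both operators $U$ in Eq. (24) can be replaced by $1$. Then

$$(-iE)^pB=\frac{i}{(2\pi)^3}\,u_1^\dagger\gamma^0v_2\,\hat J({\bf K})+o(1),\qquad \hat J({\bf K})=\int d^3x\,e^{-i{\bf K}\cdot{\bf x}}J ,\tag{25}$$

at each fixed ${\bf K}$ and in $L^2(d^3K)$. At fixed ${\bf K}$, the ratio $2k/E\le2$ tends to $1$ and the spin sum tends to $2$. Dominated convergence and Parseval's identity give

$$N_0({\bf k})=\frac{2}{(2\pi)^3(2k)^{2p}}\left[\int d^3x\,J^2+o(1)\right].\tag{26}$$

By Eq. (25), the bounded vectors $k^p\Lambda_-S^\dagger e_1$ move off to infinite momentum, so $k^p\Pi e_1$ tends weakly to zero. Since $\tilde\nu=\Pi\tilde\nu\Pi$ is compact, $\langle e_1|\tilde\nu|e_1\rangle=o(k^{-2p})$. Equation (26) therefore holds for the full spectrum $N$, and by charge conjugation for $\tilde N$.

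Finally, Eqs. (16) and (23) give $|G_0-B|=o(\sqrt{N_0})$ at fixed ${\bf K}$. Inserting these results in Eq. (12), we arrive at

$$\boxed{\;C_2({\bf k},{\bf K}-{\bf k})-1=\frac{(2k)^{2p}}2\left[\frac{|\hat J({\bf K})|^2}{\left(\int d^3x\,J^2\right)^2}+o(1)\right]\;}\tag{27}$$

This gives the height and shape of the peak to all orders in the mass shift, for any flow.

A sudden freeze-out of a profile $\Delta M({\bf x})$ has $p=1$ and $J=-\Delta M$. If the shift is constant inside the source, the peak height is $2k^2/\Delta M^2$. This agrees with the spin-summed limit $1/(2s_{\bf k}^2)$ of Ref. [2].

An exponential decay $\Delta M({\bf x})e^{-t/\Delta t}$ that starts from a stationary medium has $p=2$ and $J=-\Delta M/\Delta t$. The squeezed yield is then smaller than in the sudden case by $(2k\Delta t)^2$, and the correlation is *larger* by $(2k\Delta t)^2$. Equation (1) makes the correlation smaller by that factor. The reason for the difference is that the suppression acts once on the numerator of Eq. (5) and twice on its denominator. This regime begins only where the reduced squeezed yield exceeds the thermal one.

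**Numerical illustration.** We evaluate the formulas for protons with $T=140$ MeV, $\mu_*=0$, $k=800$ MeV/$c$ and $\Delta t=2$ fm/$c$, as in Ref. [2]. The maximal mass shift is $\Delta M_0=100$ MeV, and $\Sigma^0=0$.

Equation (7) gives $\epsilon\le0.051$. For a field that rises and falls once, $\eta\le0.12$. The integral in Eq. (14) then exceeds $0.98\,N_0$, whereas Eq. (1) allows at most about $N_0/626$.

For a smooth source, take

$$\Delta M=\Delta M_0\,e^{-{\bf x}^2/2R^2}\,b(t),\qquad b(t)=\frac12\left[\tanh\frac{t+L}{\Delta t}-\tanh\frac t{\Delta t}\right].\tag{28}$$

Here $\tau=\pi\Delta t/2$, and the exponent in Eq. (21) agrees with that of the homogeneous solution in Ref. [5]. The threshold lies at $\Delta t=1/(\pi T_{\rm eff})$. This is $0.45$ fm/$c$ for $T_{\rm eff}=140$ MeV, and flow lowers it further.

The bounds are also useful at finite momentum. Choose $L=10$ fm/$c$ and $y=(\pi\Delta t/4,{\bf 0})$. The identity $\tanh(s+i\pi/4)=\tanh2s+i/\cosh2s$ gives, on the shifted line,

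$$\int|{\rm Im}\,b|\,dt\le\frac{\pi\Delta t}2,\qquad \int|b|\,dt\le L+\frac{\pi\Delta t}2 .$$

With $V=(2\pi)^{3/2}R^3$, it follows that

$$w_1\le6.7\,V,\qquad w_2^2\le15.7\,V,\qquad e^{2\kappa}\le24.2,\qquad e^{-2\omega_{\bf k}y^0}\le3.0\times10^{-9}.$$

Suppose that both spectra are at least $2Ve^{-\omega_{\bf k}/T}/(2\pi)^3$, the Boltzmann value for a source at rest. The first term of $(*)$ is then below $8.3\times10^{-3}$, and each of the others is below $10^{-4}$. Thus

$$C_2({\bf k},-{\bf k})-1<10^{-4}\tag{29}$$

for every radius and every flow compatible with such spectra. The formula of Ref. [2], with the factor (1) and summed over spins, gives about $0.6$ for the same $\Delta M_0$, $T$, $k$ and $\Delta t$.

## IV. Conclusion

We have extended the fBBC of Ref. [2] to finite, expanding sources with a general freeze-out history, with explicit error bounds. The correlation reduces to a vacuum amplitude divided by the observed spectra. Unitarity ties this amplitude to the squeezed yield, so a freeze-out that suppresses the pairs must also suppress that yield. Mass shifts fitted to spectra in the sudden approximation should therefore not be combined with a finite-time factor in the correlation.

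The unlimited strength of the fBBC depends on the analytic structure of the mean field. A jump or a kink gives the power law (27). An analytic, space-like freeze-out generically gives an unbounded correlation if $\tau<1/(2T_{\rm eff})$, and any freeze-out with $\tau>1/(2T_{\rm eff})$ gives a vanishing one. The second statement establishes, for fermions and for finite sources, a suppression of the kind estimated by Knoll [6]. Equation (29) shows that a null result such as that of Ref. [7] does not exclude a proton mass shift of 100 MeV.

All of these results hold within the mean-field quasi-particle model. They do not include annihilation or other final-state interactions, and the high-momentum laws assume a local self-energy. We have not determined the asymptotics exactly at the threshold, or for a discontinuity on a curved freeze-out surface.
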